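\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Ra{\mathrm{Ra}}
\def\Nu{\mathrm{Nu}}
\def\Pr{\mathrm{Pr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\e{\varepsilon}
\def\p{\partial}
\def\K{\mathcal K}

\title{Malkus's law for marginally stable equilibria\\ of Rayleigh--B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilinear model of Rayleigh--B\'enard convection in which the heat is carried by neutral modes, whose amplitudes keep the largest growth rate from exceeding $0$. We prove that equilibria exist at all Rayleigh and Prandtl numbers, and that each of them satisfies $c\,\Ra^{1/3}\le\Nu\le C\,\Ra^{1/3}$, between no-slip as well as stress-free plates. This law was predicted by Malkus in 1954, and had been supported by formal and numerical arguments only. The main step is an instability criterion for temperature gradients of arbitrary sign. It also gives $\Nu\ge c\,\Ra^{1/3}$ for every Boussinesq flow whose mean temperature is linearly stable.

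\medskip
\noindent{\bf R\'esum\'e. La loi de Malkus pour les \'equilibres marginalement stables de la convection de Rayleigh--B\'enard.}
Nous \'etudions le mod\`ele quasi-lin\'eaire de convection o\`u la chaleur est transport\'ee par les modes neutres d'un profil de temp\'erature stable. Nous montrons qu'il poss\`ede toujours des \'equilibres, et que tous v\'erifient $c\,\Ra^{1/3}\le\Nu\le C\,\Ra^{1/3}$.
\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}
Les inconnues du probl\`eme (\ref{MS}) sont le gradient de temp\'erature $-g$, le flux de chaleur $\Nu$, et une mesure $\mu$ port\'ee par les modes neutres. Le Th\'eor\`eme \ref{main} affirme qu'une solution existe, et que $\Nu$ est toujours d'ordre $\Ra^{1/3}$, pour des parois avec ou sans glissement. L'outil principal est le Th\'eor\`eme \ref{crit}, qui majore deux moments de tout profil lin\'eairement stable, sans hypoth\`ese de signe. Sans glissement, le probl\`eme spectral n'est pas auto-adjoint; nous le comparons, \'echelle par \'echelle, \`a un probl\`eme auto-adjoint dont il est une perturbation de rang deux.

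\section{Introduction}
We consider the following problem, for a continuous function $g$ on $[0,1]$, a number $\Nu$ and a finite positive measure $\mu$:
\begin{equation}\label{MS}
\left\{
\begin{array}{l}
\displaystyle g(z)+\int\re\big(w(z)\bar\theta(z)\big)\,d\mu=\Nu\quad(0\le z\le1),\qquad\int_0^1g=1,\\[2mm]
g\hbox{ is stable, and }\mu\hbox{ is carried by the neutral modes of }g.
\end{array}\right.
\end{equation}
Here $\Ra\ge1$ and $\Pr\in(0,\infty]$ are given, as is a closed subset $\K$ of $(0,\infty)$, the set of horizontal wavenumbers. We assume that $\K$ contains a sequence $(2^j\kappa)_{j\ge0}$ with $0<\kappa\le2\pi$. This covers the infinite layer and the periodic boxes of aspect ratio at least $1$, in two or three dimensions. Writing $A=k^2-\p_z^2$, a {\it mode} of a real function $g\in L^2$ is an element $(k,\sigma,w,\theta)$ of $\K\times\mathbb C\times H^4\times H^2$ such that
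\begin{equation}\label{mode}
\Big(A+\frac\sigma\Pr\Big)Aw=\Ra\,k^2\theta,\qquad(A+\sigma)\theta=gw,\qquad\int|\theta'|^2+k^2|\theta|^2=1.
\end{equation}
At both ends we impose $w=\theta=0$, and either $w'=0$ ({\it no-slip}) or $w''=0$ ({\it stress-free}). A mode is {\it neutral} if $\re\sigma=0$, and $g$ is {\it stable} if it has no mode with $\re\sigma>0$. Solutions of (\ref{MS}) are called marginally stable thermal equilibria \cite{OLA}.

\begin{theorem}\label{main}
For both boundary conditions, Problem (\ref{MS}) has a solution, and every solution satisfies
$$C^{-1}\Ra^{1/3}\le\Nu\le C\,\Ra^{1/3}.$$
The constant $C$ is universal, except in the no-slip case with $\Pr<1/4$, where it may depend on $\Pr$.
\end{theorem}
No symmetry is assumed, $g$ may change sign, and the neutral modes may be oscillatory and infinitely many. Both bounds rest on the following instability criterion, in which $C$ has the same meaning.

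\begin{theorem}\label{crit}
Every stable $g\in L^2(0,1)$ satisfies
$$\int_0^1g\le C\,\Ra^{-1/7}\|g\|_{L^2}^{6/7},\qquad\int_0^1z(1-z)g\le C\,\Ra^{-3/7}\|g\|_{L^2}^{4/7}.$$
\end{theorem}
The law $\Nu\sim\Ra^{1/3}$ goes back to Malkus \cite{Ma}. For (\ref{MS}) it was observed numerically by O'Connor, Lecoanet and Anders \cite{OLA}. To our knowledge, neither of the two bounds had been proved, nor had existence at large $\Ra$. We do not address the uniqueness of the equilibrium.

Section 2 recalls where the model comes from and what was known. Existence is proved in Section 3. In Section 4 we deduce all the bounds from one local estimate on stable profiles. This estimate, the core of the paper, is proved in Section 5. Section 6 contains an application to the full Boussinesq system.

\section{Background and motivation}
Convection between two plates held at temperatures $1$ and $0$ is described by
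\begin{equation}\label{Bou}
\Pr^{-1}(\p_tu+u\cdot\nabla u)+\nabla p=\Delta u+\Ra\,Te_z,\qquad\nabla\cdot u=0,\qquad\p_tT+u\cdot\nabla T=\Delta T.
\end{equation}
The Nusselt number $\Nu$ is the mean vertical heat flux. Malkus \cite{Ma} proposed that the mean temperature $\bar T(z)$ adjusts itself so as to be marginally stable. Herring's mean-field, or quasilinear, model \cite{He} gives this idea a closed form. One linearizes (\ref{Bou}) about $(0,\bar T)$, which leads to (\ref{mode}) with $g=-\bar T'$, and one keeps the averaged heat flux of the fluctuations in the equation for $\bar T$. At equilibrium no mode grows, only neutral modes are present, and the total flux is constant: this is (\ref{MS}). No mean flow is generated if the weight of each mode is shared equally between opposite wave vectors. The measure $\mu$ acts as a multiplier for the stability constraint, a point of view developed in \cite{MC,OLA}.

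The exponent $1/3$ is supported by the computations of \cite{He,OLA,WDCK} and by the formal asymptotics of Chan \cite{Ch}. Rigorous work has been devoted to upper bounds for (\ref{Bou}), and the arguments that use only balance laws also apply to (\ref{MS}). They give $\Ra^{1/2}$ in general \cite{Ho,DC}. At infinite Prandtl number they give $\Ra^{5/12}$ for stress-free plates \cite{WD}, and $\Ra^{1/3}(\log\Ra)^{1/15}$ for no-slip plates \cite{DOR,OS}. This logarithm cannot be removed by the background field method \cite{NO}. It was removed for (\ref{Bou}) with $\Pr=\infty$ in \cite{CM}, by means of the maximum principle for $T$, which the quasilinear model does not have.

\medskip\noindent{\bf Scaling and notation.} Set $h=\Ra^{1/3}$. Multiply $z$ by $h$, divide $k,w,g$ by $h$ and $\sigma$ by $h^2$, and absorb the change of normalization in $\mu$. Then (\ref{MS})--(\ref{mode}) hold on $(0,h)$, with $\Ra$ replaced by $1$ and $\Nu$ replaced by
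$$n=\Nu/\Ra^{1/3},$$
and $\K$ contains the numbers $2^j\kappa/h$. We use these variables in Sections 3--5. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot\rangle$ for the integral against $\mu$. In Sections 4 and 5, $C$ and $c$ are positive constants with the same dependence as in Theorem \ref{main}.

\section{Existence}
For continuous $g$, let $\mathcal M(g)$ be the set of its modes with $\re\sigma\ge0$. Multiplying the equations by $\bar w$ and $\bar\theta$ gives
\begin{equation}\label{en}
\|Aw\|^2+\frac\sigma\Pr\big(\|w'\|^2+k^2\|w\|^2\big)=k^2\int\theta\bar w,\qquad1+\sigma\|\theta\|^2=\int gw\bar\theta.
\end{equation}
We have $\|Aw\|\ge(k^2+\pi^2h^{-2})\|w\|$ and $\|w''\|\le\|Aw\|$. Hence, on $\mathcal M(g)$,
$$\|w''\|\le\|\theta\|\le h/\pi,\qquad\max(1,|\sigma|\,\|\theta\|^2)\le\|g\|_\infty\,k^2(k^2+\pi^2h^{-2})^{-2}\|\theta\|^2.$$
So the fluxes $\re(w\bar\theta)$ lie in a closed ball $\mathcal B$ of $H^1_0(0,h)$ that does not depend on $g$. This ball is a compact convex subset of $C([0,h])$. Moreover, when $\|g\|_\infty$ is bounded, $\sigma$ is bounded and $k$ stays in a compact subset of $\K$. By the equations, the modes then stay in a compact set.

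Let $t>0$. For $F\in\mathcal B$, denote by $[F]$ its mean value and set $g_F=h^{-1}+t([F]-F)$. Let $\Psi(F)\subset\mathcal B$ be the set of the functions $\int\re(w\bar\theta)\,d\nu$, where $\nu$ is a positive measure on $\mathcal M(g_F)$ of mass at most $1$, and of mass exactly $1$ if $g_F$ is unstable. This set is nonempty and convex.

Instability is an open condition on $g$. Indeed, for fixed $k$, the eigenvalues $\sigma$ are the zeros of a shooting determinant, which is entire in $\sigma$, continuous in $g$ and not identically zero, so Hurwitz's theorem applies. Together with the compactness of the modes and the weak compactness of measures, this shows that $\Psi$ has a closed graph. By the Kakutani--Fan--Glicksberg theorem \cite{Gl}, there is $F\in\Psi(F)$; let $\nu$ be an associated measure.

If $g_F$ were unstable, (\ref{en}) would give
$$1\le\int g_FF=[F]-t\,\|F-[F]\|^2.$$
But $\{F\in\mathcal B:[F]\ge1\}$ is compact and contains no constant function, so this is impossible for large $t$. Thus $g_F$ is stable, $\mathcal M(g_F)$ consists of neutral modes, and $(g,n,\mu)=(g_F,\,h^{-1}+t[F],\,t\nu)$ is a solution.

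\section{Heat flux}
Let $d(z)=\min(z,h-z)$. For $\ell\in\{2^{-j}h:j\ge1\}$ set $J_\ell=\{\ell/2<d<2\ell\}$. Fix $\chi_\ell\in C_c^\infty(J_\ell)$ with $\sum\chi_\ell^2=1$ and $|\chi_\ell^{(i)}|\le C_i\ell^{-i}$. A {\it bump of size} $\ell$ is a real $u\in C_c^\infty(J_\ell)$ with $|u^{(i)}|\le\ell^{-i}$ for $0\le i\le3$. Everything will follow from the next statement.

\begin{proposition}\label{shell}
Let $g\ne0$ be stable, let $\delta=\|g\|^{-2/7}$, and let $u$ be a bump of size $\ell$.

(i) In the stress-free case, $\int gu^2\le C\ell^{-3}$, and all neutral modes have $\sigma=0$.

(ii) In the no-slip case, $\int gu^2\le C\delta^{-3}(\delta/\ell)^{1+\eta}$ for $\ell\ge\delta$, with a constant $\eta>0$.
\end{proposition}

For $\ell<\delta$, the Cauchy--Schwarz inequality gives $\int gu^2\le C\delta^{-3}(\ell/\delta)^{1/2}$. Let $\varphi(z)=z(h-z)/h$. The functions $\chi_\ell$ and $\chi_\ell\sqrt{\varphi/\ell}$ are bounded multiples of bumps. Summing over $\ell$, we obtain in both cases
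\begin{equation}\label{mom}
\int_0^hg\le C\delta^{-3}=C\|g\|^{6/7},\qquad\int_0^h\varphi g\le C\delta^{-2}=C\|g\|^{4/7}.
\end{equation}
In the original variables, this is Theorem \ref{crit}.

\subsection{The lower bound}
Let $(g,n,\mu)$ be a solution. A neutral mode satisfies $|\theta'|^2+k^2|\theta|^2-\frac12(|\theta|^2)''=g\re(w\bar\theta)$, and $\langle\re(w\bar\theta)\rangle=n-g$. Integrating with the weights $1$ and $\varphi$, and setting $\mathcal D=\langle|\theta'|^2+k^2|\theta|^2\rangle$, we find
\begin{equation}\label{bal}
\int(\mathcal D+g^2)=n,\qquad\int\varphi(\mathcal D+g^2)+\frac1h\langle\|\theta\|^2\rangle=n\int\varphi g.
\end{equation}
In particular $\|g\|^2\le n$, and (\ref{mom}) gives $1\le Cn^{3/7}$. This is the lower bound.

For the upper bound we may assume that $n$ is large. Let $W(z)=\langle|w(z)|^2\rangle^{1/2}$. For $z\le4/n$ we have $\langle|\theta(z)|^2\rangle\le nz\le4$. Integrating the flux relation over $(0,4/n)$ gives $4\le2+(8/n)\max_{[0,4/n]}W$, that is
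\begin{equation}\label{BL}
\max_{[0,4/n]}W\ge n/4.
\end{equation}

\subsection{The upper bound between no-slip plates}
\begin{lemma}\label{stokes}
Let $\omega\in\mathbb R$ and $(A+i\omega)Aw=k^2\theta$, with $w=w'=0$ at both ends. For $z\le h/2$,
$$|w(z)|^2\le Cz^4\Big(\int\varphi k^2|\theta|^2+\frac1h\|\theta\|^2\Big).$$
\end{lemma}
By this lemma, (\ref{mom}) and (\ref{bal}), we have $W(z)^2\le Cz^4n^{9/7}$. Then (\ref{BL}) gives $n^2\le Cn^{9/7-4}$, so $n\le C$.

\begin{proof}[Proof of Lemma \ref{stokes}]
By scaling, let $h=1$. Let $\lambda^2=k^2+i\omega$ with $\re\lambda\ge k$, and set $\zeta=(\p_z+k)(\p_z+\lambda)w$. Testing the equation with $\bar w$ gives $\|Aw\|^2+|\omega|(\|w'\|^2+k^2\|w\|^2)\le2\|\theta\|^2$, hence $\|\zeta\|\le C\|\theta\|$. The kernel $K(t)=\int_0^te^{-k(t-r)-\lambda r}dr$ satisfies
$$|K|\le te^{-kt},\qquad K'=e^{-\lambda t}-kK=e^{-kt}-\lambda K,$$
so that $|K'|+(k+|\lambda|)|K|\le C$. Since $w(z)=\int_0^zK(z-t)\zeta(t)dt$, it suffices to bound $\zeta$ on $[0,1/2]$. Let $\chi$ be a cutoff equal to $1$ there and supported in $[0,3/4)$. From $(\p_z-k)(\p_z-\lambda)\zeta=k^2\theta$ we get, for $z\le1/2$,
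$$\zeta(z)=\int_z^1K(t-z)\Big[\chi k^2\theta+2(\chi'\zeta)'-\big(\chi''+(k+\lambda)\chi'\big)\zeta\Big](t)\,dt.$$
The first term is at most $\frac k2(\int_0^{3/4}t|\theta|^2)^{1/2}$. After an integration by parts, the others are at most $C\|\zeta\|$.
\end{proof}

\subsection{The upper bound between stress-free plates}
All neutral modes have $\sigma=0$. Splitting them into real and imaginary parts, we take them real; their normalization plays no role here. Set
$$Q=\|w'''\|^2+3k^2\|w''\|^2+3k^4\|w'\|^2+k^6\|w\|^2=\|(Aw)'\|^2+k^2\|Aw\|^2=k^2\int\theta\,Aw.$$
Then $Q\le k^2\|\theta\|^2$, so $\langle Q\rangle\le n$. With $S=\langle w'(0)^2\rangle^{1/2}$, Taylor's formula gives
\begin{equation}\label{tay}
|W(z)-Sz|\le z^{5/2}\langle Q\rangle^{1/2}.
\end{equation}
By (\ref{BL}), $S\ge n^2/20$. The same holds at the top plate, by reflection. We shall see that so large a shear forces $g$ to be small at all distances from the plates, which in turn forces $S\le C\sqrt n$.

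To measure the size of $g$, define
$$m(z)=\int_0^zt^2g(t)\,dt,\qquad\beta(\ell)=\sup_{0<z<\ell}z\int_z^\ell m^2,$$
and the corresponding quantities at the top. Muckenhoupt's inequality \cite{Mu} states that $\|mu\|^2\le4\beta(\ell)\|u'\|^2$ on $(0,\ell)$ when $u(0)=0$. If $u,v\in H^3(0,\ell)$ vanish at $0$ together with their second derivatives, then
\begin{equation}\label{ibp}
\mathcal R(u,v):=\frac{m(\ell)}{\ell^2}u(\ell)v(\ell)-\int_0^\ell guv=\int_0^\ell m\Big[\frac vz\Big(\frac uz\Big)'+\frac uz\Big(\frac vz\Big)'\Big].
\end{equation}
Since $(u/z)'=\int_0^1tu''(tz)dt$, Hardy's inequality gives $\|z^{-1}(u/z)'\|\le\|u'''\|$. Hence, with norms on $(0,\ell)$,
\begin{equation}\label{bil}
|\mathcal R(u,v)|\le2\beta(\ell)^{1/2}\big(\|u'''\|\,\|v'\|+\|u'\|\,\|v'''\|\big).
\end{equation}

Fix $\e=1/32$. The function $\beta$ is continuous and nondecreasing, and tends to $0$ at $0$. Let $L$ be the largest number in $(0,h/2]$ such that $\beta(L)\le\e^2$ at both plates. For $\ell\le L$, let $\hat\theta\in H^1_0$ be equal to $\theta$ on $[\ell,h-\ell]$ and solve $A\hat\theta=0$ on the two end intervals. Its energy $E(\ell)=\|\hat\theta'\|^2+k^2\|\hat\theta\|^2$ is nonincreasing in $\ell$, and $\langle E(\ell)\rangle\le n$.

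\medskip\noindent{\it Step 1: $Q\le4E(\ell)$ for $\ell\le L$.} We have $k^2\int\hat\theta Aw\le(EQ)^{1/2}$. On $(0,\ell)$, let $v$ solve $Av=Aw$ with $v(0)=v(\ell)=0$. Then $v''(0)=0$, $k^2\|v'\|\le k\|Aw\|\le Q^{1/2}$ and $\|v'''\|\le2Q^{1/2}$. By (\ref{bil}),
$$k^2\Big|\int_0^\ell(\theta-\hat\theta)Aw\Big|=k^2\Big|\int_0^\ell gwv\Big|\le6\e Q.$$
The top interval is treated likewise. So $Q\le(EQ)^{1/2}+12\e Q$, which proves the claim.

\medskip\noindent{\it Step 2: $\langle E(\lambda)\rangle\le Cn\lambda^{-3}$ for $\lambda\le L$.} This is clear if $\lambda\le1$, so let $\lambda>1$. We have $E(\ell)=\int gw\hat\theta$. On $(0,\ell)$, $\hat\theta'''=k^2\hat\theta'$, so (\ref{bil}) and Step 1 give $|\mathcal R(w,\hat\theta)|\le8\e E$. Integrate against $\mu$, and use $\langle w\theta\rangle=n-g$:
$$\frac12\langle E(\ell)\rangle\le n\int_\ell^{h-\ell}g+\sum_{\rm plates}\frac{m(\ell)}{\ell^2}\big(n-g(\ell)\big).$$
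Let $\psi$ be a fixed smooth nondecreasing transition from $0$ to $1$, rescaled to $[\lambda/2,\lambda]$. Average the inequality in $\ell$ with the density $\rho=(\psi^2)'$. The first term becomes $n\sum_\ell\int g\,(\chi_\ell\psi(d))^2$, which is at most $Cn\lambda^{-3}$ by Proposition \ref{shell}(i). Next, $\int_{\lambda/2}^\lambda m^2\le2\e^2/\lambda$. Therefore
$$n\int\frac{\rho\,|m|}{\ell^2}\le Cn\lambda^{-3},\qquad-\int\frac{\rho\,mg}{\ell^2}=\frac12\int\Big(\frac\rho{\ell^4}\Big)'m^2\le C\lambda^{-7}.$$
The claim follows from the monotonicity of $E$.

\medskip\noindent{\it Step 3: conclusion.} We now have $\langle Q\rangle\le CnL^{-3}$. If $L=h/2$, then (\ref{tay}) at $z=h$ gives $S\le C\sqrt n$, which is false for large $n$. So $\beta(L)=\e^2$ at one plate, say the bottom one. By (\ref{tay}), $W(z)\ge cn^2z$ for $z\le L$.

For $\ell\le L$, take $v=\sinh kz/\sinh k\ell$. Then $\int_0^\ell gwv=k\coth(k\ell)\theta(\ell)-\theta'(\ell)$. We have $0\le v\le z/\ell$, and $0\le z^{-1}(v/z)'\le k^2/(3\ell)$ because $x\coth x\le1+x^2/3$. Thus (\ref{ibp}) and Muckenhoupt's inequality give $|\mathcal R(w,v)|\le C(Q/\ell)^{1/2}$, and
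$$\frac{|m(\ell)w(\ell)|}{\ell^2}\le|\theta'(\ell)|+\Big(k+\frac1\ell\Big)|\theta(\ell)|+C\Big(\frac Q\ell\Big)^{1/2}.$$
Square this, and integrate against $\mu$ and over $\ell\in(z,\min(2z,L))$. By Hardy's inequality and Steps 1 and 2, the right-hand side contributes at most $C\langle E(z)\rangle\le Cnz^{-3}$. Hence
$$\int_z^{\min(2z,L)}m^2\le Cn^{-3}z^{-1}.$$
A dyadic summation gives $\e^2=\beta(L)\le Cn^{-3}$. So $n\le C$. Theorem \ref{main} is proved, subject to Proposition \ref{shell}.

\section{Stable profiles}
\subsection{Stress-free plates}
Here the classical argument for the exchange of stabilities applies. Let $A$ carry Dirichlet conditions. Modes correspond to nonzero solutions $w\in D(A^3)$ of
$$(A+\sigma)(A+\sigma/\Pr)Aw=k^2gw.$$
If $\sigma=i\omega$, testing with $\bar w$ and taking the imaginary part gives $\omega\|Aw\|^2=0$, so $\omega=0$.

For $\sigma\ge0$, the operator $(A+\sigma)(A+\sigma/\Pr)A-k^2g$ is self-adjoint with compact resolvent. Its lowest eigenvalue is continuous in $\sigma$ and positive for large $\sigma$. By stability it does not vanish for $\sigma>0$, so it is nonnegative at $\sigma=0$. Thus $k^2\int gu^2\le\|A^{3/2}u\|^2$. Choosing $k\in\K\cap[1/\ell,2\pi/\ell]$ proves Proposition \ref{shell}(i).

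\subsection{No-slip plates: iteration over the wavenumbers}
Set $a=\Pr/(1+\Pr)\in(0,1]$, $b=1-a$ and $s=\sigma/a$. Eliminating $\theta$ gives
\begin{equation}\label{six}
(A+as)(A+bs)Aw=k^2gw,\qquad w=w'=(A+bs)Aw=0\ \hbox{ at both ends}.
\end{equation}
These boundary conditions are not self-adjoint, and the preceding argument fails. The operator on the left is $-\p_z^6+e_1\p_z^4-e_2\p_z^2+e_3$, with
$$e_1=3k^2+s,\qquad e_2=3k^4+2k^2s+abs^2,\qquad e_3=k^6+k^4s+abk^2s^2.$$
We associate with it the form $q_{k,s}(u)=\|u'''\|^2+e_1\|u''\|^2+e_2\|u'\|^2+e_3\|u\|^2$. Given $\e_0>0$, we call a pair of positive numbers $(k,s)$ {\it good} if
\begin{equation}\label{good}
k^2\int gu^2\le\e_0\min(1,\ell\sqrt s)^3q_{k,s}(u)\qquad\hbox{for all $\ell$ and all real }u\in H^3_0(J_\ell).
\end{equation}
A good pair remains good when $s$ increases. The key fact is that stability improves (\ref{good}) away from the plates.

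\begin{lemma}\label{improve}
There are constants $\e_0\in(0,1)$, $M_0$, and $L_\e$ for each $\e\in(0,1)$, with the following property. Let $g$ be stable, $k\in\K$, $kh\ge1$, $s\ge M_0^2k^2$, and let $(k,s)$ be good. Then
$$k^2\int gu^2\le q_{k,\e s}(u)\qquad\hbox{for all real }u\in H^3_0(\{d>L_\e/\sqrt s\}).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{shell}(ii)]
We claim that there are constants $\tau\in\{2^{-j}:j\ge1\}$ and $M\ge M_0$ such that, under the assumptions of the lemma and if $s\ge M^2k^2$, the pair
$$(k',s')=(\tau k,\tau s/2)$$
is good. Let $u\in H^3_0(J_\ell)$ and $x=\ell\sqrt{s'}$. If $k\ell\le1$, Poincar\'e's inequality gives $q_{k,t}(u)\le Cq_{0,t}(u)\le C(1+\ell^4t^2)\|u'''\|^2$ for all $t>0$. We distinguish three cases, in terms of a constant $x_0<1$.

If $k\ell\le1$ and $x\le x_0$, then (\ref{good}) and $\ell\sqrt s=x\sqrt{2/\tau}$ give
$$k'^2\int gu^2\le C\e_0(\tau^{1/2}x^3+x^4)\|u'''\|^2.$$
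This is at most $\e_0x^3q_{k',s'}(u)$ if $x_0$ and $\tau$ are small. We fix $x_0$ accordingly.

If $k\ell\le1$ and $x>x_0$, and if $x_0\sqrt{2/\tau}\ge2L_\e$, the lemma gives
$$k'^2\int gu^2\le C\tau^2q_{0,\e s}(u)\le C(\tau+\e^2)q_{k',s'}(u).$$
We fix $\e$, and then $\tau\le\e_0$, so that $C(\tau+\e^2)\le\e_0x_0^3$ and the preceding conditions hold.

If $k\ell>1$, then $\ell\sqrt s\ge M$. Given $\e'>0$, for large $M$ we have $x\ge1$, and the lemma gives $k'^2\int gu^2\le\tau^2q_{k,\e's}(u)$. Now
$$e_j(k,\e's)\le3(M^{-2}+\e')e_j(k,s)\le3(M^{-2}+\e')\tau^{-6}e_j(k',s').$$
So $\tau^2q_{k,\e's}\le\e_0q_{k',s'}$ if $\e'$ is small and $M$ is large. The claim is proved.

To start the iteration, note that for $u\in H^3_0(J_\ell)$
$$k^2\int gu^2\le k^2\|g\|\,\|u\|^{3/2}\|u'\|^{1/2}\le C(k\delta)^{-7/2}\min(1,k\ell)^{11/2}q_{k,s}(u).$$
Since $\delta\le h$, there is therefore $k_0=2^i\kappa/h$, $i\ge0$, comparable to $1/\delta$, such that $(k_0,s_0)$ is good for $s_0=M^2k_0^2$. Let $k_j=\tau^jk_0$ and $s_j=(\tau/2)^js_0$, so that $s_j\ge M^2k_j^2$. Given $\ell\ge\delta$, let $j$ be the first index such that $k_j\ell\le2\pi$. The previous wavenumbers exceed $2\pi/h$, hence belong to $\K$, and so $(k_j,s_j)$ is good. Moreover $k_j\ell\ge c$. A bump of size $\ell$ thus satisfies $q_{k_j,s_j}(u)\le C\ell k_j^2s_j^2$, and
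$$\int gu^2\le C\ell s_j^2\le C\ell^{-1}(s_j/k_j)^2\le C\ell^{-1}\delta^{-2}4^{-j}.$$
As $\tau^j$ is comparable to $\delta/\ell$, this is the desired bound with $\eta=\log4/\log(1/\tau)$.
\end{proof}

\subsection{Proof of Lemma \ref{improve}}
Dilate the interval by $\sqrt s$, so that the given value of $s$ becomes $1$. We keep the names $h$, $k$, $d$, $J_\ell$ in the new variables, and call $V$ the rescaled potential $k^2g$. We write $q=q_{k,1}$ and $e_j=e_j(k,1)$. The assumptions become
\begin{equation}\label{H}
k\le1/M_0,\qquad h\ge M_0,\qquad\int Vu^2\le\e_0\min(1,\ell)^3q(u)\quad\hbox{for }u\in H^3_0(J_\ell).
\end{equation}
They are preserved by any further dilation of ratio at least $1$. Note that (\ref{H}) bounds $V$ from above only: no estimate below may depend on its negative part.

Let $Y=H^3\cap H^2_0$, with norm $q^{1/2}$, and $Z=H^4\cap H^2_0$. Let $X=H^2\cap H^1_0$, with
$$\|v\|_X^2=e_1\|v''\|^2+e_2\|v'\|^2+e_3\|v\|^2+|v'(0)|^2+|v'(h)|^2,$$
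and let $X^*$ be its antidual, with pairing $(\cdot,\cdot)$. For complex $s$, define $P(s):Z\to X^*$ by
\begin{align*}
(P(s)w,v)={}&\int\big(-w''''\bar v''+e_1(k,s)w''\bar v''+e_2(k,s)w'\bar v'+e_3(k,s)w\bar v-Vw\bar v\big)\\
&-(k^2+as)\big[w''\bar v'\big]_0^h.
\end{align*}
Integration by parts shows that the kernel of $P(s)$ consists of the solutions of (\ref{six}). The first term is an isomorphism, because $w\mapsto w''''$ and $v\mapsto v''$ are isomorphisms from $Z$ and $X$ onto $L^2$. The other terms are compact. So stability implies that {\it $P(s)$ is invertible for $\re s>0$}.

We shall use the weight
$$\phi(z)=\frac13+\frac1z+\frac1{h-z}.$$
A weight $1/z$ was introduced for the Stokes operator by Doering, Otto and Reznikoff \cite{DOR}. For a universal $C_0$,
\begin{equation}\label{pot}
\int V|w|^2\le C_0\e_0q(w),\qquad\int V\phi|w|^2\le C_0\e_0q(w)\qquad(w\in Y).
\end{equation}
To prove the second inequality, apply (\ref{H}) to the functions $\chi_\ell\sqrt\phi\,w$ and sum. We have $\|w''\|_\infty^2\le Cq(w)$, so $q(\chi_\ell\sqrt\phi\,w)\le C\ell^{-2}q(w)$ for $\ell<1$. For $\ell\ge1$, the $i$-th derivative of $\chi_\ell\sqrt\phi$ is $O(\ell^{-i})$, and Hardy's inequality in $H^2_0$ gives $\sum_{\ell\ge1}q(\chi_\ell\sqrt\phi\,w)\le Cq(w)$. The first inequality is proved in the same way. We require $C_0\e_0\le1/200$.

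Two uniform bounds on $P(s)^{-1}$ are needed. The first does not use stability.

\begin{lemma}\label{coer}
There are constants $\e_0$, $M_0$, $R_0$ such that, under (\ref{H}) and after a dilation by one of the ratios $1,R_0,R_0^2$,
\begin{equation}\label{co}
q(w)^{1/2}\le C\|P(1)w\|_{X^*}\qquad(w\in Z).
\end{equation}
\end{lemma}

\begin{lemma}\label{res}
Assume (\ref{H}) and (\ref{co}), and that $P(s)$ is invertible for $\re s>0$. Then $q(w)^{1/2}\le C_\e\|P(s)w\|_{X^*}$ for all $s\in[\e,1]$ and $w\in Z$.
\end{lemma}

Let us deduce Lemma \ref{improve}. The dilation in Lemma \ref{coer} only requires us to replace $\e$ by $\e R_0^{-4}$, so we assume (\ref{co}). Let $N>1/\e$ and $L_0\ge1$ be large. Set $L_j=2^jL_0$ and $I_j=\{d>L_j\}$ for $0\le j\le N$. Suppose that the conclusion fails on $I_N$. We construct an approximate null vector of some $P(s)$, supported away from the plates. All functions here are real.

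Let $t_j$ be the least $t\ge0$ such that $\int Vu^2\le q_{k,t}(u)$ on $H^3_0(I_j)$. Then $1\ge t_0\ge\dots\ge t_N>\e$, so $t_j-t_{j+1}\le1/N$ for some $j$. The form $\mathcal E(u)=q_{k,t_j}(u)-\int Vu^2$ is nonnegative on $H^3_0(I_j)$. We have $0\le\p_tq_{k,t}(u)\le2\|u\|_X^2$ for $t\le1$, and the inequality defining $t_{j+1}$ fails at $t_{j+1}-1/N$. So there is $w\in H^3_0(I_{j+1})$ with $\|w\|_X=1$ and $\mathcal E(w)\le4/N$.

By (\ref{pot}), $\mathcal E(u)+\|u\|_X^2\ge q(u)/2$. Hence $\mathcal E(u)+\|u-w\|_X^2$ has a minimizer $u$ on $H^3_0(I_j)$. It belongs to $H^4_{\rm loc}(I_j)$ and satisfies
$$\|u-w\|_X\le2N^{-1/2},\qquad q(u)\le C,\qquad|\mathcal E(u,v)|\le2N^{-1/2}\|v\|_X\quad(v\in H^3_0(I_j)).$$
Let $\chi\in C_c^\infty(I_j)$ be equal to $1$ on $I_{j+1}$, with $|\chi^{(i)}|\le C_iL_j^{-i}$. For smooth $v\in X$, and with $e_0=1$,
$$(P(t_j)(\chi u),v)=\mathcal E(u,\chi v)+\sum_{i=1}^3e_{3-i}(k,t_j)\int_\Sigma\big[(\chi u)^{(i)}v^{(i)}-u^{(i)}(\chi v)^{(i)}\big],$$
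where $\Sigma=I_j\setminus I_{j+1}$. On $\Sigma$ we have $u=u-w$, and $\|u^{(i-1)}\|_{L^2(\Sigma)}\le CL_j\|u^{(i)}\|_{L^2(\Sigma)}$ for $i\le3$. Also
$$\|v\|_{L^2(\Sigma)}\le CL_j\|v'\|,\qquad L_j^{-2}\|v\|_{L^2(\Sigma)}+L_j^{-1}\|v'\|_{L^2(\Sigma)}\le C\|v\|_X.$$
So $\|\chi v\|_X\le C\|v\|_X$, and the terms $i=1,2$ are at most $C\|u-w\|_X\|v\|_X$. In the term $i=3$, the products $\chi u'''v'''$ cancel. One integration by parts removes $v'''$, and bounds this term by $CL_j^{-1}\|u'''\|\,\|v\|_X$. Altogether,
$$\|P(t_j)(\chi u)\|_{X^*}\le C(N^{-1/2}+L_0^{-1}),\qquad q(\chi u)^{1/2}\ge\|\chi u\|_X\ge1-CN^{-1/2}.$$
This contradicts Lemma \ref{res} if $N$ and $L_0$ are large in terms of $\e$. Lemma \ref{improve} follows, with $L_\e=2^NL_0$.

\subsection{Proof of Lemma \ref{res}}
The operator $B_s=P(s)-P(1)$ extends to a map $Y\to X^*$, of norm at most $C|s-1|$ for $|s|\le3$. For $\re s>0$, the operator $U_s=1+P(1)^{-1}B_s$ is invertible on $Y$, with inverse $1-P(s)^{-1}B_s$. Since $P(s)^{-1}=U_s^{-1}P(1)^{-1}$, we have to bound $U_s^{-1}$.

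\medskip\noindent{\it Step 1: a self-adjoint comparison problem.} Given $f\in X^*$, we look for $w\in Z\cap H^3_0$ such that $(P(s)w,v)=(f,v)$ for all $v\in H^2_0$. Both spaces have been cut down by two dimensions, so this problem is Fredholm of index $0$. For such $w$ we have $(P(s)w,w)=q_{k,s}(w)-\int V|w|^2$.

At $s=1$, (\ref{pot}) shows that there is a solution operator $T_1:X^*\to Y$, of norm at most $2$. Now let $s$ lie in $\Omega=\{|s|<3,\ \re s>0,\ \im s>0\}$. Then
$$\im(P(s)w,w)\ge c\,\im(s^2)\|w\|_X^2,\qquad\tfrac12q(w)\le|(P(s)w,w)|+C\|w\|_X^2.$$
So there is a solution operator $T_s$, with $\|T_s\|\le C/\im(s^2)$. The resolvent identity gives $(1+T_1B_s)^{-1}=1-T_sB_s$.

The range of $P(1)^{-1}-T_1$ is mapped by $P(1)$ into the annihilator of $H^2_0$, so it has dimension at most two. On $\Omega$ we can thus write
$$U_s=(1+T_1B_s)(1+N_s),\qquad N_s=(1+T_1B_s)^{-1}\big(P(1)^{-1}-T_1\big)B_s.$$
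Here $N_s$ is holomorphic, has rank at most two, and satisfies $\|N_s\|\le C/\im(s^2)$. The function $D(s)=\det(1+N_s)$ is holomorphic and {\it has no zero} in $\Omega$. At most two singular values of $1+N_s$ exceed $1$, so
$$|D(s)|\le(1+\|N_s\|)^2,\qquad\|(1+N_s)^{-1}\|\le(1+\|N_s\|)^2/|D(s)|.$$
Near $s=1$ we also have $\|N_s\|\le C|s-1|$. Hence $|D(1+i\rho)|\ge1/2$ for a constant $\rho\in(0,1)$.

\medskip\noindent{\it Step 2: a bound off the real axis.} Identify $\mathbb C$ with $\mathbb R^2$, and let $\Pi=[\e/2,3/2]\times[-1,1]$. Take $s\in\Pi$ with $\im s>0$, and let $t=\min(\im s,\rho)$. On the rectangle $(\e/4,2)\times(t/2,2)$, the function $\log(C_\e t^{-2})-\log|D|$ is positive and harmonic. At $1+i\rho$ it is at most $C_\e+2\log(1/t)$. This point is joined to $s$ by a Harnack chain of length at most $C_\e+C\log(1/t)$. So, for some $p>0$,
$$u(s):=\log^+\|U_s^{-1}\|\le C_\e|\im s|^{-p}\qquad\hbox{on }\Pi.$$
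The case $\im s<0$ follows by conjugation.

\medskip\noindent{\it Step 3: crossing the real axis.} We use a classical argument on subharmonic minorants (see \cite{Do}). The function $u$ is continuous and subharmonic in $\{\re s>0\}$. Let $s_*$ be an interior point of $\Pi$ that maximizes $u(s)\operatorname{dist}(s,\p\Pi)^p$, and let $r=\frac12\operatorname{dist}(s_*,\p\Pi)$. On the circle $|s-s_*|=r$ we have $u\le2^pu(s_*)$. For $\gamma$ small in terms of $p$, the part of this circle where $|\im s|\le\gamma r$ has relative length at most $2^{-p-1}$. The mean value inequality gives
$$u(s_*)\le\tfrac12u(s_*)+C_\e(\gamma r)^{-p}.$$
Thus $u\operatorname{dist}(\cdot,\p\Pi)^p\le C_\e$ on $\Pi$, and $u\le C_\e$ on $[\e,1]$. \qed

\subsection{Proof of Lemma \ref{coer}}
It suffices to treat real $w$. Write $P=P(1)$, and let $P^0$ be the same operator with $V=0$. Set
$$p_0=w''(0),\quad r_0=w'''(0),\quad p_h=w''(h),\quad r_h=-w'''(h).$$
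We test with $\phi w$. Let $y=w/z=\int_0^1w'(tz)dt$. Then $\|y^{(i)}\|\le2\|w^{(i+1)}\|$, $y'(0)=p_0/2$, $y''(0)=r_0/3$ and $y''(h)=p_h/h$. It follows that $\|\phi w\|_X^2\le Cq(w)$. Using $w^{(i)}=zy^{(i)}+iy^{(i-1)}$ and integrating by parts, first for smooth $w$, we find
\begin{align*}
(P^0w,w)={}&q(w)+p_0r_0+p_hr_h,\\
(P^0w,y)={}&\int z\big(y'''^2+e_1y''^2+e_2y'^2+e_3y^2\big)+\frac{r_0^2}6-\frac{1-2a+k^2}4p_0^2+\frac{p_hr_h}h+\frac{3p_h^2}{2h^2}.
\end{align*}
Add one third of the first identity, the second one, and the mirror image of the second one. Minimizing over $r_0$ and $r_h$ gives
\begin{equation}\label{mult}
(Pw,\phi w)\ge\frac13q(w)-\Gamma(p_0^2+p_h^2)-\int V\phi w^2,\qquad\Gamma=\frac32\Big(\frac13+\frac1h\Big)^2+\frac{1-2a+k^2}4.
\end{equation}

\medskip\noindent{\it The case $\Pr\ge1/4$.} Here $a\ge1/5$. Since $1/6+3/20<0.32$, we have $\Gamma\le0.32$ for large $M_0$. Moreover
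$$q(w)\ge\|w'''\|^2+\|w''\|^2\ge\tanh(h/2)(p_0^2+p_h^2).$$
With (\ref{pot}), this gives $(Pw,\phi w)\ge q(w)/200$ for large $M_0$. So (\ref{co}) holds without any dilation.

\medskip\noindent{\it The case $\Pr<1/4$.} Now $a<b$, $ab>0$ and $\Gamma\le1/2$, and constants may depend on $a$. By (\ref{pot}), the quadratic form $\mathcal V(w)=C_0\e_0q(w)-\int V\phi w^2$ is nonnegative on $Y$. With $\mathcal N=q+\mathcal V$, (\ref{mult}) gives
$$\tfrac14\mathcal N(w)\le C\|Pw\|_{X^*}\mathcal N(w)^{1/2}+\tfrac12(p_0^2+p_h^2).$$
So it suffices to have the trace inequality
\begin{equation}\label{trace}
p_0^2\le\tfrac18\mathcal N(w)+C\|Pw\|_{X^*}^2\qquad(w\in Z)
\end{equation}
and its analogue at $h$. If (\ref{trace}) fails, there is $w_1\in Z$ with $w_1''(0)=1$ and $\mathcal N(w_1)<8$. We claim that (\ref{trace}) then holds after any dilation of ratio $R\ge R_0$. Given the claim, each plate excludes at most one of the three ratios $1,R_0,R_0^2$, and the lemma follows.

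We mark the dilated objects with a tilde; thus $\tilde V(x)=R^{-6}V(x/R)$. Let $\Lambda\ge1$, $R\ge4\Lambda$, and let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$. Set
$$v(x)=v_*(x)\chi(x/\Lambda),\qquad v_*(x)=1-\frac{be^{-\sqrt a\,x}-ae^{-\sqrt b\,x}}{b-a}.$$
We have $v_*(0)=v_*''(0)=0$ and $v_*^{(5)}-v_*'''+abv_*'=0$. Also $c_a:=av_*'(0)-v_*'''(0)>0$. The cutoff produces an error $O(\Lambda^{-1/2})$ in $L^2$ in this equation, and $ab\|w'\|^2\le\tilde q(w)$. Integrating by parts, we get for $w\in\tilde Z$
\begin{equation}\label{test}
\big|(\tilde P^0w,v)-c_aw''(0)\big|\le\big(C\Lambda^{-1/2}+C_\Lambda R^{-2}\big)\tilde q(w)^{1/2}.
\end{equation}

Next we show that the potential is small on the support of $v$, in the sense that
\begin{equation}\label{small}
-\int\tilde Vv^2/\tilde\phi\le C_\Lambda/R.
\end{equation}
For $0\le x\le2\Lambda$ and $z=x/R$, let $K=8\sup|v(x)/x|$ and define
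$$\omega_1(x)=\frac{w_1(z)}{z^2},\qquad\omega_2(x)=\frac{v(x)}{Kx}\big(z\phi(z)\,x\tilde\phi(x)\big)^{-1/2}.$$
Then $|\omega_2|\le1/8$, and its first three derivatives are bounded by $C_\Lambda$. The function $x^2\omega_1$ has second derivative $1$ at $0$, and its third derivative has $L^2$ norm at most $(8/R)^{1/2}$. So $\omega_1\ge1/4$ for large $R$. By Taylor's and Hardy's inequalities, the functions $x^i\omega_1^{(i)}$ ($0\le i\le2$) are bounded in $L^\infty(0,2\Lambda)$, and the functions $x^{i-1}\omega_1^{(i)}$ ($1\le i\le3$) are bounded in $L^2(0,2\Lambda)$, uniformly in $R$. By the chain rule, the same holds for $\Phi=(\omega_1^2-\omega_2^2)^{1/2}$.

Let $w_2(z)=z^2\Phi(Rz)$ for $z\le2\Lambda/R$, and $w_2=w_1$ elsewhere. Then $w_2\in Y$, and $w_2'''=R(x^2\Phi'''+6x\Phi''+6\Phi')$ for $z\le2\Lambda/R$. Hence $q(w_2)\le C_\Lambda R$. Changing variables and using (\ref{pot}), we obtain
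$$-\int\frac{\tilde Vv^2}{\tilde\phi}=\frac{K^2}{R^2}\int V\phi(w_2^2-w_1^2)\le\frac{K^2}{R^2}\big(C_0\e_0q(w_2)+\mathcal V(w_1)\big),$$
which proves (\ref{small}).

Finally, $u=v/\tilde\phi$ belongs to $\tilde Y$, with $\tilde q(u)\le C_\Lambda$. By (\ref{small}), $\tilde{\mathcal V}(u)\le C_\Lambda(\e_0+R^{-1})$. The Cauchy--Schwarz inequality for the forms $\tilde q$ and $\tilde{\mathcal V}$ gives
$$\Big|\int\tilde Vwv\Big|=\Big|\int\tilde V\tilde\phi\,wu\Big|\le C_\Lambda(\e_0+R^{-1})^{1/2}\tilde{\mathcal N}(w)^{1/2}.$$
Combining this with (\ref{test}), we arrive at
$$|w''(0)|\le C_\Lambda\|\tilde Pw\|_{X^*}+\big(C\Lambda^{-1/2}+C_\Lambda(\e_0+R^{-1})^{1/2}\big)\tilde{\mathcal N}(w)^{1/2}.$$
Choose $\Lambda$, and then $\e_0$ and $R_0$, so that the last coefficient is at most $1/4$ for $R\ge R_0$. This yields (\ref{trace}) for the dilated problem. The claim is proved, and with it Lemma \ref{coer}, Proposition \ref{shell} and both theorems. \qed

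\section{Application}
We return to the original variables. Wen, Ding, Chini and Kerswell \cite{WDCK} studied the heat flux of (\ref{Bou}) under a linear stability constraint. They computed a conditional lower estimate that scales like $\Ra^{1/3}$, for both boundary conditions. Our results give a rigorous bound of this kind.

Consider a smooth solution of (\ref{Bou}) in a horizontally periodic box of aspect ratio at least $1$, and take time averages over $[0,t_j]$ with $t_j\to\infty$. Along a subsequence, the space-time average of $|\nabla T|^2$ converges; its limit is the Nusselt number (see \cite{DC}). We may also assume that the horizontal and time average of $-\p_zT$ converges weakly in $L^2(0,1)$, to a function $g$.

\begin{corollary}
If this mean gradient $g$ is stable, then $\Nu\ge c\,\Ra^{1/3}$. Moreover
$$c\,\Ra^{1/3}\le\inf\Big\{\int_0^1g^2\ :\ g\hbox{ stable},\ \int_0^1g=1\Big\}\le C\,\Ra^{1/3}.$$
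The constants have the same dependence as in Theorem \ref{main}.
\end{corollary}
\begin{proof}
The lower bound on the infimum is the first inequality of Theorem \ref{crit}. For the upper bound, take a solution of (\ref{MS}): by (\ref{bal}) and Theorem \ref{main}, $\int g^2\le\Nu\le C\,\Ra^{1/3}$. Finally, the mean gradient of a solution of (\ref{Bou}) satisfies $\int g=1$, and $\int g^2\le\Nu$ by Jensen's inequality.
\end{proof}

Thus a flow that carries much less heat than Malkus's law predicts has a linearly unstable mean temperature profile. We make no claim as to which solutions of (\ref{Bou}) have a stable one.

\end{document}
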